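\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{construction}{Construction}[section]

\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\distE}{d_{\mathrm E}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bj}{\mathbf j}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\nz}[1]{\llbracket#1\rrbracket}

\title{Explicit Edit Codes via Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
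Xie and Chen showed that, for fixed $q\ge2$ and $t\ge1$, there are polynomial-time $q$-ary codes of length $n$ that correct $t$ insertions, deletions, and substitutions with redundancy $2t\log_q n+O(\log\log n)$. We give a short proof of this theorem. It uses one operation, which folds a vector $(u,v)$ over a prime field into the vector $u+av$ of half the length, and one fact: at most one value of $a$ folds a given nonzero vector to zero. Repeated folding produces a tag that distinguishes a word from every word confusable with it. The same construction protects the tag, so the only auxiliary code is repetition. The running times also improve, from $\widetilde O(n^{6t+2})$ for encoding and $\widetilde O(n^{7t+2})$ for decoding to $\widetilde O(n^{2t+1})$ for both.
\end{abstract}

\section{Introduction}

Let $q\ge2$ and $t\ge1$ be fixed, and put $\cA=\{0,\ldots,q-1\}$. An \emph{edit} inserts, deletes, or substitutes one symbol of a word over $\cA$. We want to encode $k$ message symbols as $n$ symbols so that the message survives any $t$ edits, while keeping the \emph{redundancy} $n-k$ small.

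Levenshtein \cite{Lev66} obtained redundancy $2t\log_q n+O(1)$ by a greedy search that takes exponential time. Xie and Chen \cite[Theorem~1]{XC26} recently reached the same leading term with encoding time $\widetilde O(n^{6t+2})$ and decoding time $\widetilde O(n^{7t+2})$. We give a simpler proof of their theorem, in the following stronger form.

\begin{theorem}\label{thm:main}
Let $q\ge2$ and $t\ge1$ be fixed integers. For every sufficiently large $n$ there is an injective map
\[
C:\cA^k\longrightarrow\cA^n,\qquad k\ge n-2t\log_q n-O(\log\log n),
\]
such that each message $w$ can be recovered from any word obtained from $C(w)$ by at most $t$ edits. Given $n$, both encoding and decoding are carried out by deterministic algorithms in time $\widetilde O(n^{2t+1})$, including all setup.
\end{theorem}

The proof is self-contained except for Bertrand's postulate, which states that for every integer $N\ge1$ there is a prime $p$ with $N<p\le2N$.

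\subsection{Related literature}

\paragraph{Deletion codes.}
Brakensiek, Guruswami, and Zbarsky \cite{BGZ18} constructed efficient binary codes with redundancy $O_t(\log n)$ for $t$ deletions. The coefficient of $\log_2 n$ was later brought down to $8t$ \cite{SB21}, to $4t$ by syndrome compression \cite{SGB20a,SGB20b}, and to $4t-1$ \cite{SPCH22}. For $t=2$, Guruswami and H{\aa}stad \cite{GH21} attained the greedy coefficient $4$.

\paragraph{Edit codes.}
Li, Gabrys, and Farnoud \cite{LGF25} used distributed graph coloring to correct $t$ edits with redundancy $4t\log_q n+O(\log\log n)$. En Gad \cite{EnG26} proved that redundancy $(2t-1)\log_q n+O(\log\log n)$ is possible for $t\ge2$, by a nonconstructive argument.

\paragraph{Recent work.}
We know of three constructions with leading coefficient $2t$. Two of them append to a prefix of the message a tag, made of hash seeds and a hash value, and let the choice of seeds carry the rest of the message. This idea appears in Bui, Wang, and Vu \cite{BWV26} and independently in \cite{XC26}. It is called \emph{seed recycling} in \cite{BWHV26}.

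Xie and Chen \cite{XC26} first color the graph of confusable words by polynomial evaluation over $\F_{2^b}$, and then reduce the colors modulo many primes. They use the prime number theorem, neighborhoods of radius two in the graph, and a greedily constructed code for the tag. Bui, Wang, Hagiwara, and Vu \cite{BWHV26}, whose work is the closest to ours, treat $q=2$. They also begin with polynomial evaluation over $\F_{2^b}$, and shorten its value with a second hash that multiplies and projects. Their tag is protected by a greedy code or by bootstrapping their own code family, and encoding and decoding take time $\widetilde O(n^{2t+2})$ after precomputation.

The third construction, by Gabrys, Singhvi, and Yaakobi \cite{GSY26}, is also binary and has redundancy $2t\log_2 n+O(1)$. It needs no tag. It counts solutions of affine systems in order to choose a parity-check matrix by conditional expectations, then to choose a coset, and finally to index words of that coset.

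We take seed recycling and the bootstrapping of the tag from the works above. Nested tags ending in a repetition code occur already in \cite{BGZ18,SB21}. Our hash is also classical: it is the tree hash of Wegman and Carter \cite{WC81} in the form given by Stinson \cite{Sti94}. Selecting its seeds one at a time resembles Kuhn's multicoloring by composed polynomial evaluations \cite{Kuh09}. Our contribution is the observation that, once seeds are recycled, this one hash does all the work. The proof then needs no polynomials, extension fields, second hash family, graph coloring, or greedy code.

\subsection{Technical overview}

A prefix $x$ of the message can be confused with $r=O(n^{2t})$ other words, which we call its \emph{rivals}. A decoder can identify $x$ if it is given a hash function on which $x$ differs from every rival, together with the hash value of $x$. If a constant fraction of all seeds have this property, then their choice carries almost as many message symbols as they occupy. The redundancy is therefore essentially the length of the hash value.

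With polynomial evaluation, each rival can rule out nearly $n$ seeds. The field must then have size about $rn$, which is why \cite{XC26,BWHV26} need a second stage to shorten the value. Folding avoids this loss. View $x$ as a vector $(u,v)$ over $\F_p$ and replace it by $u+av$. A rival rules out at most \emph{one} value of $a$, so at least $p-r$ values keep $x$ apart from all rivals. After $\ell\approx\log_2 n$ folds, a single field element remains. There are at least $(p-r)^\ell$ ways to choose the seeds, and this is a constant fraction of $p^\ell$ already for $p\approx\ell r$. The net cost of the tag is thus $\log_q p+O(1)=2t\log_q n+O(\log\log n)$.

The tag has length $O(\log^2 n)$ and must itself survive the edits, so we encode it by the same construction. After three levels, the remaining tag is short enough to be protected by repetition.

\subsection{Discussion and open problems}

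We have aimed for a simple proof rather than for the best lower-order term. For $q=2$, both \cite{BWHV26} and \cite{GSY26} have smaller lower-order terms, and \cite{BWHV26} also corrects adjacent transpositions. Our encoder is not systematic, since $O(\log^2 n)$ message symbols are carried by the seeds. The questions raised in \cite{XC26}, of finding a systematic encoder with the same redundancy and of making the bound of \cite{EnG26} explicit, are not addressed here.

\section{Preliminaries}

We write $|x|$ for the length of a word, $xz$ for concatenation, and $\nz{M}$ for $\{0,\ldots,M-1\}$. The \emph{edit distance} $\distE(x,y)$ is the least number of edits that turn $x$ into $y$; it is a metric. Implied constants may depend on $q$ and $t$, and $\widetilde O$ hides polylogarithmic factors. As in \cite{XC26}, time means bit operations on a random-access machine.

We need two standard facts about edits, variants of which appear in \cite{XC26}. They are proved in Appendices~\ref{app:trim} and~\ref{app:ball}.

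\begin{lemma}[Trimming]\label{lem:trim}
Suppose that $\distE(uxv,y)\le t$ and $|x|\ge t$. Removing the first $|u|$ and the last $|v|$ symbols of $y$ leaves a word within distance $t$ of $x$.
\end{lemma}

\begin{lemma}[Listing an edit ball]\label{lem:ball}
Fix $\rho\ge1$. The words within distance $\rho$ of a word $x$ can be listed, with repetitions allowed, using at most $(2q(|x|+\rho))^\rho$ entries and $\widetilde O(|x|+1)$ time per entry.
\end{lemma}

It is convenient to index codes by their message length.

\begin{definition}[Scheme]
A \emph{scheme with redundancy $R$} is a family of maps $C_k:\cA^k\to\cA^{k+R(k)}$, defined for all sufficiently large $k$, together with deterministic algorithms that, given $k$, do each of the following in time $\widetilde O(k^{2t+1})$: compute $R(k)$, evaluate $C_k$, and recover $w$ from any $y$ with $\distE(C_k(w),y)\le t$.
\end{definition}

\begin{lemma}[Repetition]\label{lem:rep}
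There is a scheme with redundancy $2tk$.
\end{lemma}

\begin{proof}
Repeat each message symbol $2t+1$ times. For each block of $2t+1$ equal symbols, Lemma~\ref{lem:trim} extracts from the received word a word within distance $t$ of that block. This word has at least $t+1$ copies of the correct symbol and at most $t$ other symbols, so a majority vote recovers it.
\end{proof}

\subsection{Folding}

Let $p$ be a prime, and identify $\F_p$ with $\nz{p}$. For $a\in\F_p$, the \emph{fold} of a vector with halves $u$ and $v$ is
\[
\varphi_a(u,v)=u+av .
\]
For $\ba=(a_1,\ldots,a_\ell)\in\F_p^\ell$, the composition $\Phi_\ba=\varphi_{a_\ell}\circ\cdots\circ\varphi_{a_1}$ is a linear map from $\F_p^{2^\ell}$ to $\F_p$.

\begin{lemma}[Folding]\label{lem:fold}
Let $D$ be a list of at most $r<p$ nonzero vectors in $\F_p^{2^\ell}$. There is an injective map
\[
\sigma_D:\nz{p-r}^\ell\longrightarrow\F_p^\ell
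\]
such that $\Phi_\ba(d)\ne0$ for every $\ba$ in its image and every $d\in D$. Given $D$, both $\sigma_D$ and its inverse can be evaluated with $O(\ell(r2^\ell+p))$ field operations and table accesses.
\end{lemma}

\begin{proof}
Call $a\in\F_p$ \emph{allowed} for a list if $\varphi_a$ sends no vector of the list to zero. A nonzero vector $(u,v)$ rules out at most one $a$. Indeed, if $v=0$ it rules out none, and if $v$ has a nonzero coordinate $v_\mu$ it can rule out only $-u_\mu/v_\mu$. Hence a list of at most $r$ nonzero vectors has at least $p-r$ allowed values. Number them $0,1,2,\ldots$ in increasing order.

Given $\bj=(j_1,\ldots,j_\ell)$, put $D_0=D$. For $i=1,\ldots,\ell$, let $a_i$ be allowed value number $j_i$ for $D_{i-1}$, and put $D_i=\varphi_{a_i}(D_{i-1})$. Each $D_i$ is again a list of at most $r$ nonzero vectors, so every step is defined. Set $\sigma_D(\bj)=\ba$. The last list $D_\ell=\Phi_\ba(D)$ does not contain zero, as required. Conversely, $\ba$ determines all the lists $D_i$, and $j_i$ is then the number of $a_i$ among the allowed values for $D_{i-1}$.

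In either direction, a round tests one value for each vector, marks the excluded values in a table of size $p$, scans the table, and folds the list. This takes $O(r2^\ell+p)$ operations.
\end{proof}

\section{The edit code}

The main step turns any scheme into one whose dependence on the original is confined to messages of polylogarithmic length.

\begin{lemma}[Bootstrapping]\label{lem:step}
If there is a scheme with redundancy $R'$, then there is a scheme with redundancy
\[
R(k)\le 2t\log_q k+O(\log\log k)+R'(h),\qquad\text{where } h=h(k)=\Theta(\log^2 k).
\]
\end{lemma}

We prove this in Sections~\ref{sec:enc} and~\ref{sec:dec}, writing $C'$ for the encoders of the given scheme. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:finish}.

\paragraph{Setting up the parameters.}
Put
\[
r=\bigl(2q(k+2t)\bigr)^{2t},\qquad \ell=\ceil{\log_2 k},
\]
and let $p$ be the least prime greater than $(\ell+1)r$. Bertrand's postulate gives $p\le2(\ell+1)r$, so
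\begin{equation}\label{eq:p}
\log_q p=2t\log_q k+O(\log\log k).
\end{equation}
Define
\[
s=\floor{\ell\log_q(p-r)},\qquad h=\ceil{(\ell+1)\log_q p},\qquad m=k-s .
\]
Then $s\le h=\Theta(\log^2k)$. We take $k$ large enough that $m,h\ge t$ and $C'_h$ is defined. Since $q^s\le(p-r)^\ell$ and $p^{\ell+1}\le q^h$, a change of base identifies $\cA^s$ with a subset of $\nz{p-r}^\ell$, and $\F_p^{\ell+1}$ with a subset of $\cA^h$.

\subsection{Encoding and redundancy}\label{sec:enc}

As $q<p$ and $m\le2^\ell$, padding with zeros embeds $\cA^m$ in $\F_p^{2^\ell}$. For $x\in\cA^m$, let $D(x)$ be the list of differences
\[
x'-x,\qquad\text{where } x'\in\cA^m\text{ and }0<\distE(x,x')\le2t .
\]
These vectors are nonzero, and by Lemma~\ref{lem:ball} the list has at most $r$ entries.

\begin{construction}\label{con:code}
Split a message in $\cA^k$ into $x\in\cA^m$ and $\bj\in\cA^s$. Compute the seeds and the tag
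\[
\ba=\sigma_{D(x)}(\bj),\qquad \tau=\bigl(\ba,\Phi_\ba(x)\bigr)\in\F_p^{\ell+1},
\]
and output the concatenation $C_k(x,\bj)=x\,C'_h(\tau)$.
\end{construction}

\begin{lemma}[Redundancy]\label{lem:red}
Construction~\ref{con:code} has redundancy $R(k)\le\log_q p+4+R'(h)$.
\end{lemma}

\begin{proof}
A codeword has length $m+h+R'(h)$, so $R(k)=h-s+R'(h)$. Since $p-r>\ell r$, we have $(p/(p-r))^\ell<(1+1/\ell)^\ell<3$. Therefore
\[
h-s\le\log_q p+\ell\log_q\frac{p}{p-r}+2\le\log_q p+4 .\qedhere
\]
\end{proof}

\begin{remark}[Encoding time]\label{rem:enc}
The sieve of Eratosthenes finds $p$ in time $\widetilde O(k^{2t})$. Computing $s$ and $h$, changing bases, and running the given scheme at length $h$ take polylogarithmic time, as does each field operation or table access. Listing $D(x)$ takes time $\widetilde O(rk)$ by Lemma~\ref{lem:ball}. So does evaluating $\sigma_{D(x)}$, by Lemma~\ref{lem:fold}, because $2^\ell<2k$ and $p=\widetilde O(r)$. Evaluating $\Phi_\ba$ takes time $\widetilde O(k)$. The total is $\widetilde O(rk)=\widetilde O(k^{2t+1})$.
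\end{remark}

\subsection{Decoding and correctness}\label{sec:dec}

\paragraph{Decoding procedure.}
Given a received word $y$, proceed as follows.
\begin{enumerate}
\item \emph{Recover the tag.} Remove the first $m$ symbols of $y$, and apply the decoder of $C'_h$ to obtain $(\ba,\eta)$.
\item \emph{Recover the prefix.} Remove the last $h+R'(h)$ symbols of $y$. Among the words of length $m$ within distance $t$ of the result, find a word $x$ with $\Phi_\ba(x)=\eta$.
\item \emph{Recover the remaining symbols.} Compute $\bj=\sigma_{D(x)}^{-1}(\ba)$, and output $(x,\bj)$.
\end{enumerate}

\begin{lemma}[Decoder correctness]\label{lem:dec}
If $\distE(C_k(x,\bj),y)\le t$, then the decoder outputs $(x,\bj)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trim}, the word decoded in Step~1 is within distance $t$ of $C'_h(\tau)$. This step therefore returns the true seeds $\ba$ and the value $\eta=\Phi_\ba(x)$. By the same lemma, $x$ is one of the candidates in Step~2, and it passes the test. Any other candidate $x'$ is within distance $2t$ of $x$, so $x'-x\in D(x)$. Linearity and Lemma~\ref{lem:fold} give
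\[
\Phi_\ba(x')-\eta=\Phi_\ba(x'-x)\ne0 .
\]
Thus Step~2 returns $x$. Step~3 returns $\bj$ because $\sigma_{D(x)}$ is injective.
\end{proof}

\begin{remark}[Decoding time]\label{rem:dec}
Step~1 takes time $\widetilde O(k)$. Step~2 tests $O(k^t)$ candidates, each in time $\widetilde O(k)$. The parameters and Step~3 cost the same as in Remark~\ref{rem:enc}. The total is again $\widetilde O(k^{2t+1})$.
\end{remark}

Equation~\eqref{eq:p}, Lemmas~\ref{lem:red} and~\ref{lem:dec}, and the two remarks prove Lemma~\ref{lem:step}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:finish}

Start from the repetition scheme of Lemma~\ref{lem:rep} and apply Lemma~\ref{lem:step} three times. With $h=\Theta(\log^2k)$, the successive redundancies satisfy
\begin{align*}
R_1(k)&\le O(\log k)+2th=O(\log^2k),\\
R_2(k)&\le O(\log k)+R_1(h)=O(\log k),\\
R_3(k)&\le2t\log_q k+O(\log\log k)+R_2(h)=2t\log_q k+O(\log\log k).
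\end{align*}
Fix a positive integer $c$ such that $R_3(k)\le2t\log_q k+c\log_2\log_2k$ for all large $k$. Given a large $n$, put
\[
k=n-2t\ceil{\log_q n}-c\ceil{\log_2\log_2 n},
\]
so that $k+R_3(k)\le n$. Encode with the third scheme and append zeros to reach length $n$. The decoder first removes that many symbols from the end of the received word. By Lemma~\ref{lem:trim}, what remains is within distance $t$ of the unpadded codeword, so the message is recovered. In particular, the encoder is injective. Both algorithms run in time $\widetilde O(n^{2t+1})$. \qed

\begin{thebibliography}{BWHV26}

\bibitem[BGZ18]{BGZ18}
J.~Brakensiek, V.~Guruswami, and S.~Zbarsky.
Efficient low-redundancy codes for correcting multiple deletions.
\emph{IEEE Trans. Inf. Theory}, 64(5), 2018.

\bibitem[BWHV26]{BWHV26}
Q.~D. Bui, S.~Wang, M.~Hagiwara, and V.~K. Vu.
Seed recycling: Explicit codes for mixed synchronization errors matching the leading term of the Gilbert--Varshamov bound.
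arXiv:2610.15631, 2026.

\bibitem[BWV26]{BWV26}
Q.~D. Bui, S.~Wang, and V.~K. Vu.
Earlier version of \cite{BWHV26}, as described in \cite{XC26,GSY26}, 2026.

\bibitem[EnG26]{EnG26}
E.~En Gad.
Polynomially larger deletion codes by linear hashing of substring counts.
arXiv:2609.19493, 2026.

\bibitem[GH21]{GH21}
V.~Guruswami and J.~H{\aa}stad.
Explicit two-deletion codes with redundancy matching the existential bound.
\emph{IEEE Trans. Inf. Theory}, 67(10), 2021.

\bibitem[GSY26]{GSY26}
R.~Gabrys, S.~Singhvi, and E.~Yaakobi.
Making every edit count: Efficient binary edit correction at the Gilbert--Varshamov bound.
arXiv:2611.04023, 2026.

\bibitem[Kuh09]{Kuh09}
F.~Kuhn.
Local multicoloring algorithms: Computing a nearly-optimal TDMA schedule in constant time.
In \emph{Proc. STACS}, 2009.

\bibitem[Lev66]{Lev66}
V.~I. Levenshtein.
Binary codes capable of correcting deletions, insertions, and reversals.
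\emph{Soviet Physics Doklady}, 10(8):707--710, 1966.

\bibitem[LGF25]{LGF25}
Y.~Li, R.~Gabrys, and F.~Farnoud.
Constructing low-redundancy codes via distributed graph coloring.
arXiv:2512.04197, 2025.

\bibitem[SB21]{SB21}
J.~Sima and J.~Bruck.
On optimal $k$-deletion correcting codes.
\emph{IEEE Trans. Inf. Theory}, 67(6), 2021.

\bibitem[SGB20a]{SGB20a}
J.~Sima, R.~Gabrys, and J.~Bruck.
Optimal systematic $t$-deletion correcting codes.
In \emph{Proc. IEEE ISIT}, 2020.

\bibitem[SGB20b]{SGB20b}
J.~Sima, R.~Gabrys, and J.~Bruck.
Syndrome compression for optimal redundancy codes.
In \emph{Proc. IEEE ISIT}, 2020.

\bibitem[SPCH22]{SPCH22}
W.~Song, N.~Polyanskii, K.~Cai, and X.~He.
Systematic codes correcting multiple-deletion and multiple-substitution errors.
\emph{IEEE Trans. Inf. Theory}, 68(10), 2022.

\bibitem[Sti94]{Sti94}
D.~R. Stinson.
Universal hashing and authentication codes.
\emph{Designs, Codes and Cryptography}, 4:369--380, 1994.

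\bibitem[WC81]{WC81}
M.~N. Wegman and J.~L. Carter.
New hash functions and their use in authentication and set equality.
\emph{J. Comput. Syst. Sci.}, 22(3):265--279, 1981.

\bibitem[XC26]{XC26}
H.~Xie and Z.~Chen.
Explicit edit codes via multicoloring.
arXiv:2611.16835, 2026.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:trim}}\label{app:trim}

Since $|y|\ge|uxv|-t\ge|u|+|v|$, the trimmed word $\tilde x$ is defined. Assigning each edit to one of the three factors, we can write $y=u'x'v'$ with
\[
\distE(u,u')+\distE(x,x')+\distE(v,v')\le t .
\]
Both $x'$ and $\tilde x$ are substrings of $y$. Their left ends are $\bigl||u|-|u'|\bigr|\le\distE(u,u')$ positions apart, and their right ends are $\bigl||v|-|v'|\bigr|\le\distE(v,v')$ positions apart. Inserting and then deleting symbols at the two ends therefore turns $x'$ into $\tilde x$ with at most $\distE(u,u')+\distE(v,v')$ edits. The triangle inequality gives $\distE(x,\tilde x)\le t$. \qed

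\section{Proof of Lemma~\ref{lem:ball}}\label{app:ball}

Let a \emph{move} be either an edit or a step that changes nothing. A word of length $\lambda$ admits at most $q(\lambda+1)+\lambda+(q-1)\lambda+1\le2q(\lambda+1)$ moves. The words within distance $\rho$ of $x$ are exactly those reached by $\rho$ moves, and before each move the length is less than $|x|+\rho$. So there are at most $(2q(|x|+\rho))^\rho$ sequences of moves. Each can be carried out in time $\widetilde O(|x|+1)$. \qed

\end{document}
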